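# Yukie's density theorem for cubic forms, without Ratner's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yukie proved that certain irrational cubic forms in five variables take a dense set of values at primitive integer points. The known proofs rest on Ratner's orbit closure theorem and a classification of intermediate subgroups. We give a short, self-contained proof that uses neither and yields the optimal irrationality hypothesis.

## 1. Introduction

The quadratic and cubic invariants of the binary quartic are

$$Q(x)=x_0x_4-\tfrac14x_1x_3+\tfrac1{12}x_2^2,$$

$$F(x)=72x_0x_2x_4+9x_1x_2x_3-2x_2^3-27x_0x_3^2-27x_1^2x_4 .$$

Matrices act on forms by $(gf)(x)=f(g^{-1}x)$. Call a form *rational* if some nonzero real multiple of it has rational coefficients, and *irrational* otherwise.

**Theorem.** *Let $g\in \mathrm{GL}_5(\mathbb R)$. If the values of $gF$ at the primitive points of $\mathbb Z^5$ are not dense in $\mathbb R$, then $gF$ and $gQ$ are both rational.*

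A rational form takes a discrete set of values on $\mathbb Z^5$. So the values of $gF$ at primitive points are dense if and only if $gF$ is irrational.

### Previous results

Yukie [Y1, Theorem 0.2] proved density assuming that $gQ$ is irrational and that $gS$ is irrational, where $S$ is a certain three-dimensional subspace of $\wedge^2\mathbb R^5$. His proof uses Ratner's orbit closure theorem [R] in $\mathrm{SL}_5\times \mathrm{SL}_3$ and a rationality theorem of Shah [S]. It also requires covariants of the prehomogeneous vector space $\wedge^2\mathbb R^5\otimes\mathbb R^3$ and a list of seven intermediate subgroups.

In [Y2, Theorem 15] he states the result without the hypothesis on $S$. That note also describes a more direct scheme, which applies in $\mathrm{SL}_5$ alone: quote Ratner and Shah, classify the intermediate subgroups, and exclude each proper one. This is the simplest earlier approach I know. For quadratic forms there are proofs of density independent of Ratner's theorem, due to Margulis [M] and Dani–Margulis [DM]. I know of no such earlier proof for $F$.

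### What is new

The Theorem contains both of Yukie's statements, and it covers more forms. For example, if $g=\mathrm{diag}(\theta,1,1,1,\theta^{-1})$ with $\theta\notin\mathbb Q$, then $gQ=Q$ but $gF$ is irrational.

The main contribution is the proof, in §§2–4. It uses no classification of orbit closures, invariant measures or intermediate subgroups. Beyond basic Lie theory and measure theory, it quotes only Mahler's compactness criterion, Poincaré recurrence and Birkhoff's ergodic theorem.

The idea is to study the set of *all* cubic forms that omit a given interval on the primitive vectors of a lattice. By the intermediate value theorem, this set contains essentially no polynomial curve starting at $F$. At a sufficiently recurrent lattice, this forces $F$ to be isolated in the set up to scaling. Isolation then forces rationality.

The same observation helps a reader who is willing to quote Ratner's theorem. In that case §§3–4 can be replaced by one paragraph, given in §5, and the subgroup classification is again unnecessary.

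Several techniques are borrowed. Rescaling the polynomial divergence of unipotent orbits is due to Margulis and Ratner; see [M], and see [E] for its combination with the ergodic theorem. Isolation arguments go back to Cassels and Swinnerton-Dyer [CS]. Using recurrence to identify invariant vectors is familiar from proofs of Borel's density theorem [D]. Measures invariant under a triangular group are used to study $\mathrm{SL}_2(\mathbb R)$-orbit closures in [EMiM]. The non-escape of mass argument in §4 is that of [EMM] and [EM], written out in full for our case.

## 2. Notation and two lemmas

Identify $x\in V=\mathbb R^5$ with the dehomogenized binary quartic $\sum x_iz^i$. Let $G=\mathrm{SL}_5(\mathbb R)$. Let $H\subset G$ be the image of $\mathrm{SL}_2(\mathbb R)$ acting on binary quartics, and let $\mathfrak h$ be its Lie algebra. The group $H$ fixes $Q$ and $F$. With $E=d/dz$, it contains

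$$u_t=\exp(tE),\qquad a_t=\mathrm{diag}(e^{2t},e^t,1,e^{-t},e^{-2t}),$$

and $a_tu_sa_{-t}=u_{e^ts}$. The group $U=\{u_t\}$ consists of upper unitriangular matrices.

A vector in a representation of $H$ has *weight* $m$ if $a_t$ multiplies it by $e^{mt}$. Finite-dimensional representations of $H$ are completely reducible. An irreducible one has weights $-m,\dots,m$, each once, for some integer $m\ge0$. The operator $E$ raises weights by one, and its kernel is the line of weight $m$.

Consequently, in any such representation the dimension of the $H$-fixed space is the multiplicity of weight $0$ minus that of weight $1$. Counting monomials gives $3-2$ for quadratic forms, $5-4$ for cubic forms, $1-1$ for $V$ and $\wedge^4V$, and $2-2$ for $\wedge^2V$ and $\wedge^3V$. Hence:

**(A)** The $H$-fixed quadratic and cubic forms are $\mathbb RQ$ and $\mathbb RF$. For $1\le k\le4$, the space $\wedge^kV$ has no nonzero $H$-fixed vector.

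**Lemma 1.**

*(i) A Lie subalgebra of $\mathfrak{sl}_5(\mathbb R)$ properly containing $\mathfrak h$ contains $E^k$ for some $k\in\{2,3,4\}$.*

*(ii) For each $k\in\{2,3,4\}$, the group $\exp(\mathbb RE^k)$ does not fix $F$.*

*(iii) $H$ is the identity component of the Lie group $H^*=\{g\in G: gF\in\mathbb RF\}$.*

*Proof.* (i) An $H$-invariant complement to $\mathfrak h$ in the subalgebra contains a nonzero weight vector $Y$ commuting with $E$. Since $E$ has a single Jordan block, $Y$ is a polynomial in $E$. As $E^k$ has weight $k$, the vector $Y$ is a multiple of one $E^k$. It is traceless and not in $\mathfrak h$, so $k\ne0,1$.

(ii) At $v=z^2+z^3+z^4$ the gradient of $F$ is $(45,9,-6,0,0)$. So the derivatives of $F$ at $v$ in the directions $E^2v,E^3v,E^4v$ are $72,486,1080$. None is zero.

(iii) A unipotent group that preserves a line fixes it pointwise. Apply (i) and (ii) to the Lie algebra of $H^*$. ∎

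Let $\Omega\cong G/\mathrm{SL}_5(\mathbb Z)$ be the space of lattices of covolume one in $V$. Thus $\Lambda_n\to\Lambda$ means that $\Lambda_n=g_n\Lambda$ with $g_n\to1$ in $G$. Given a nonempty open interval $I\subset(0,\infty)$, put

$$\mathcal B(\Lambda)=\{\text{cubic forms } f:\ f(v)\notin I\text{ for every primitive }v\in\Lambda\}.$$

Directly from the definition and the openness of $I$:

**(B)** $\mathcal B(g\Lambda)=g\mathcal B(\Lambda)$. If $f_n\in\mathcal B(\Lambda_n)$, $f_n\to f$ and $\Lambda_n\to\Lambda$, then $f\in\mathcal B(\Lambda)$.

**Lemma 2.** *Let $\varphi_s=F+sc_1+\dots+s^dc_d$, where $d\ge1$, the $c_j$ are cubic forms, and $c_d\notin\mathbb RF$. Then for every $\Lambda\in\Omega$ there is $s>0$ with $\varphi_s\notin\mathcal B(\Lambda)$.*

*Proof.* Write $F=P_1x_0+P_0$ with $P_0,P_1\in\mathbb R[x_1,\dots,x_4]$. The quadratic form $P_1=72x_2x_4-27x_3^2$ is irreducible. It does not divide $P_0$, because $P_1=0$ and $P_0=-2$ at the point $z^2$. So $P_0$ and $P_1$ are coprime.

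Suppose that $Fc_d\ge0$ on $V$. Wherever $P_1\neq0$, the form $F$ changes sign at $x_0=-P_0/P_1$, so $c_d$ vanishes there. By Gauss's lemma $F$ divides $c_d$, contrary to the hypothesis.

The open cone $\{Fc_d<0\}$ is therefore nonempty. It meets the dense set $\mathbb Q\Lambda$, so it contains a primitive $v\in\Lambda$. Replacing $v$ by $-v$ if necessary, we have $F(v)<0<c_d(v)$. Then $\varphi_s(v)$ is negative at $s=0$ and tends to $+\infty$ with $s$. So it lies in $I$ for some $s>0$. ∎

## 3. Proof of the Theorem

We need one recurrence statement, which does not involve $F$. It is proved in §4.

**Proposition 3.** *For every $\Lambda_0\in\Omega$ there is $\Lambda\in\overline{H\Lambda_0}$ with the following properties.*

*(R1) For every sequence $T_n\to+\infty$ there are $t_n$ with $t_n/T_n\to1$ and $u_{t_n}\Lambda\to\Lambda$.*

*(R2) There are $r_j\to+\infty$ with $a_{-r_j}\Lambda\to\Lambda$.*

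Let $g$ be as in the Theorem. After multiplying $g$ by a scalar, we may assume that $\Lambda_0=g^{-1}\mathbb Z^5$ lies in $\Omega$. The set of values of $F$ at primitive vectors of $\Lambda_0$ is symmetric about $0$ and is not dense. So it misses an open interval $I\subset(0,\infty)$, which we use to define $\mathcal B$. Put $X=\overline{H\Lambda_0}$. By (B),

$$F\in\mathcal B(\Lambda')\quad\text{for all }\Lambda'\in X. \tag{1}$$

We must show that $F$ and $Q$ are rational in a basis of $\Lambda_0$.

Fix $\Lambda\in X$ as in Proposition 3, and let $\Gamma$ be its stabilizer in $G$. This is a discrete group, and it preserves $\mathcal B(\Lambda)$.

### Step 1. There is an open neighbourhood $\mathcal N$ of $F$ such that $U$ fixes every form in $\mathcal B(\Lambda)\cap\mathcal N$.

Otherwise there are $f_n\in\mathcal B(\Lambda)$, not fixed by $U$, with $f_n\to F$. Let $W$ be an $H$-invariant complement to $\mathbb RF$ in the space of cubic forms. For some fixed $D$ we can write

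$$u_tf_n=f_n+\sum_{j=1}^Dt^jc_{n,j},\qquad c_{n,j}\in W.$$

For each $n$ the $c_{n,j}$ are not all zero. They tend to $0$ as $n\to\infty$, because $U$ fixes $F$.

Define $T_n>0$ by $\sum_jT_n^j\|c_{n,j}\|=1$. Then $T_n\to\infty$. After passing to a subsequence, $T_n^jc_{n,j}\to c_j\in W$, where the $c_j$ are not all zero.

Fix $s>0$. By (R1) there are $t_n$ with $t_n/T_n\to s$ and $u_{t_n}\Lambda\to\Lambda$. Since $u_{t_n}f_n\in\mathcal B(u_{t_n}\Lambda)$, property (B) gives

$$F+\sum_{j=1}^D s^jc_j=\lim_{n\to\infty} u_{t_n}f_n\in\mathcal B(\Lambda).$$

This holds for every $s>0$, and the last nonzero $c_j$ is not in $\mathbb RF$. This contradicts Lemma 2.

### Step 2. Late returns of the $U$-orbit give elements of $\Gamma$ that do not normalize $U$.

By (R1), choose $t_n\to\infty$ and $g_n\to1$ in $G$ with $u_{t_n}\Lambda=g_n\Lambda$. Put

$$\gamma_n=g_n^{-1}u_{t_n}\in\Gamma .$$

We claim that only finitely many $\gamma_n$ normalize $U$. If not, pass to a subsequence along which all of them do.

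Then $\gamma_nE\gamma_n^{-1}\in\mathbb RE$, so $\gamma_n$ preserves each $\ker E^k$ and is upper triangular. Its diagonal is that of $\gamma_nu_{-t_n}=g_n^{-1}$, so its characteristic polynomial tends to $(\lambda-1)^5$. This polynomial has integer coefficients, so it equals $(\lambda-1)^5$ for large $n$. Since $\|\gamma_n\|\to\infty$, it follows that $\Gamma$ contains an upper unitriangular matrix $\gamma\ne1$.

By (R2), write $a_{-r_j}\Lambda=k_j\Lambda$ with $k_j\to1$. Then $k_j^{-1}a_{-r_j}\in\Gamma$, and therefore

$$k_j^{-1}\,(a_{-r_j}\gamma a_{r_j})\,k_j\in\Gamma\setminus\{1\}.$$

Conjugation by $a_{-r_j}$ shrinks the entries above the diagonal to zero, so these elements tend to $1$. This contradicts the discreteness of $\Gamma$ and proves the claim.

### Step 3. Isolation.

We have $\gamma_nF=g_n^{-1}F\to F$. After discarding finitely many terms, we may assume for all $n$ that $\gamma_nF\in\mathcal B(\Lambda)\cap\mathcal N$ and that $\gamma_n$ does not normalize $U$.

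By Step 1, the group $\gamma_n^{-1}U\gamma_n$ fixes $F$. By Lemma 1(iii) it lies in $H$. Thus $E$ and $\gamma_n^{-1}E\gamma_n$ are non-proportional nilpotent elements of $\mathfrak h\cong\mathfrak{sl}_2(\mathbb R)$. Any two such elements generate $\mathfrak{sl}_2(\mathbb R)$: in a basis of $\mathbb R^2$ taken from their kernels, one is strictly upper triangular and the other strictly lower triangular. So for every $n$ and every form $f$ of any degree,

$$\text{if $U$ fixes both $f$ and $\gamma_nf$, then $H$ fixes $f$.} \tag{2}$$

If $f\in\mathcal B(\Lambda)$ is close enough to $F$, then $f$ and $\gamma_1f$ both lie in $\mathcal B(\Lambda)\cap\mathcal N$. Step 1, (2) and (A) then give $f\in\mathbb RF$. We deduce:

$$\text{if $k\in G$ is close enough to $1$ and $k\Lambda\in X$, then $k\in H$.} \tag{3}$$

Indeed, $k^{-1}F\in\mathcal B(\Lambda)$ by (1) and (B). Hence $k\in H^*$, and $H$ is open in $H^*$ by Lemma 1(iii).

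### Step 4. Rationality.

Since $g_n\Lambda=u_{t_n}\Lambda\in X$, statement (3) shows that $g_n\in H$ for all $n\ge n_0$, say. So $\gamma_n\in H$ for these $n$.

Suppose a form $f$ is fixed by all $\gamma_n$ with $n\ge n_0$. Then $u_{t_n}f=g_nf$ is bounded, so the polynomial map $t\mapsto u_tf$ is constant. By (2), $H$ fixes $f$.

By (A), the solution spaces of the linear system

$$\gamma_nf=f\qquad(n\ge n_0)$$

among quadratic and cubic forms are therefore exactly $\mathbb RQ$ and $\mathbb RF$. In a basis of $\Lambda$, this system has integer coefficients. Hence $Q$ and $F$ are rational in a basis of $\Lambda$.

Finally, $\Lambda$ is a limit of points of $H\Lambda_0$, so (3) gives $\Lambda_0\in H\Lambda$. As $H$ fixes $Q$ and $F$, they are also rational in a basis of $\Lambda_0$. ∎

## 4. Proof of Proposition 3

We construct a probability measure on $X=\overline{H\Lambda_0}$ that is invariant under $U$ and under some $a=a_\tau$ with $\tau>0$. A typical point for this measure will satisfy (R1) and (R2).

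Give the exterior powers of $V$ their standard Euclidean norms, and put $\delta=1/7$.

**Expansion of vectors.** We first show that, for $\tau$ large,

$$\int_0^1\|a_\tau u_sw\|^{-\delta}\,ds\le\tfrac18\|w\|^{-\delta}\qquad(0\ne w\in\wedge^kV,\ 1\le k\le4). \tag{4}$$

We may take $\|w\|=1$. All weights lie in $[-3,3]$, so $u_sw$ is a polynomial in $s$ of degree at most $6$. Its leading coefficient is killed by $E$. By (A), that coefficient lies in the sum of the positive weight spaces.

By compactness of the unit sphere, some positive-weight coordinate $p(s)$ of $u_sw$ therefore has a coefficient of absolute value at least $c$, where $c>0$ does not depend on $w$. Clearly $\|a_\tau u_sw\|\ge e^\tau|p(s)|$.

Factor $p(s)=b\prod_{j=1}^6(\xi_js+\zeta_j)$ over $\mathbb C$, with $\max(|\xi_j|,|\zeta_j|)=1$ and $\xi_j=0$ allowed. Then $|b|\ge 2^{-6}c$. The integrals $\int_0^1|\xi_js+\zeta_j|^{-6/7}ds$ are bounded by an absolute constant. Hölder's inequality now bounds $\int_0^1|p|^{-\delta}ds$ independently of $w$. So the left side of (4) is at most $Ce^{-\delta\tau}$, which proves (4) for large $\tau$. Fix such a $\tau$.

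**A height function on lattices.** Choose $M\ge1$ bounding the operator norms of $(au_s)^{\pm1}$ on all $\wedge^kV$, for $0\le s\le1$. Put $\eta=1/(2M^2)$.

For a subgroup $\Delta$ of rank $k$ in a lattice $\Lambda\in\Omega$, let $|\Delta|$ be the norm of the exterior product of a basis of $\Delta$, with $|\{0\}|=1$. Define

$$h(\Delta)=\frac{\eta^{k(5-k)}}{|\Delta|},\qquad \alpha(\Lambda)=\max_{\Delta\subset\Lambda}h(\Delta).$$

The maximum exists because each $\wedge^k\Lambda$ is discrete. It is attained at a *primitive* subgroup, meaning one with $\Delta=\Lambda\cap\mathbb R\Delta$. The function $\alpha$ is continuous.

Mahler's criterion says that a subset of $\Omega$ is relatively compact if the lengths of the nonzero vectors of its lattices are bounded away from $0$. So the sets $\{\alpha\le R\}$ are compact.

Call a primitive $\Delta\subset\Lambda$ *dominant* if $h(\Delta)\ge M^{-2}\alpha(\Lambda)$. There is at most one dominant subgroup of each rank. To see this, let $\Delta\ne\Delta'$ be primitive of rank $k$. Their intersection and sum have ranks $k-j$ and $k+j$ for some $j\ge1$, and

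$$|\Delta\cap\Delta'|\,|\Delta+\Delta'|\le|\Delta|\,|\Delta'|.$$

(Project onto the orthogonal complement of $\Delta\cap\Delta'$ and use $\|w\wedge w'\|\le\|w\|\|w'\|$ for decomposable $w,w'$.) Consequently

$$h(\Delta)h(\Delta')\le\eta^{2j^2}h(\Delta\cap\Delta')\,h(\Delta+\Delta')\le\eta^2\alpha(\Lambda)^2<M^{-4}\alpha(\Lambda)^2,$$

so $\Delta$ and $\Delta'$ are not both dominant.

For $0\le s\le1$, applying $au_s$ changes each $h(\Delta)$ by a factor between $M^{-1}$ and $M$. So $\alpha(au_s\Lambda)=h(au_s\Delta)$ for some dominant $\Delta\subset\Lambda$. Ranks $0$ and $5$ contribute the value $1$. Applying (4) to the at most four other dominant subgroups gives

$$\int_0^1\alpha(au_s\Lambda)^\delta\,ds\le1+\tfrac12\alpha(\Lambda)^\delta. \tag{5}$$

**The measure.** Let $s_1,s_2,\dots$ be independent and uniformly distributed in $[0,1]$. Let $\nu_n$ be the law of

$$(au_{s_n})\cdots(au_{s_1})\Lambda_0\in X. \tag{6}$$

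By (5), $\int\alpha^\delta d\nu_n\le2+\alpha(\Lambda_0)^\delta$ for all $n$, so the measures $\nu_n$ are tight. Hence a subsequence of the averages $\frac1N\sum_{n=1}^N\nu_n$ converges weakly to a probability measure $\mu$ on $X$. Since $\nu_{n+1}=\int_0^1(au_s)_*\nu_n\,ds$, the limit satisfies

$$\mu=\int_0^1(au_s)_*\mu\,ds. \tag{7}$$

Applying $u_t$ to (6) has the same effect as replacing $s_1$ by $s_1+e^{-n\tau}t$. So $(u_t)_*\nu_n-\nu_n$ has total variation at most $2e^{-n\tau}|t|$. Thus $\mu$ is $U$-invariant, and (7) reduces to $a_*\mu=\mu$.

**Typical points.** By Poincaré recurrence for $a^{-1}$, property (R2) holds for $\mu$-almost every $\Lambda$.

Let $O$ belong to a countable base of open sets of $X$. By Birkhoff's theorem, for almost every $\Lambda$ the set $\{t>0:u_t\Lambda\in O\}$ has an asymptotic density $\rho(\Lambda)$. Moreover, $\rho$ is the conditional expectation of $1_O$ on the $U$-invariant sets. It is positive almost everywhere on $O$, since

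$$\mu(O\cap\{\rho=0\})=\int_{\{\rho=0\}}\rho\,d\mu=0 .$$

A set whose asymptotic density exists and is positive meets $[T,(1+\varepsilon)T]$ for each $\varepsilon>0$ and all large $T$. So almost every $\Lambda$ has the following property: for each neighbourhood $O$ of $\Lambda$, each $\varepsilon>0$ and all large $T$, there is $t\in[T,(1+\varepsilon)T]$ with $u_t\Lambda\in O$. Given $T_n\to\infty$, let $O$ and $\varepsilon$ shrink slowly enough with $n$. This gives (R1). ∎

This completes the proof of the Theorem.

## 5. A shortcut if Ratner's theorem is allowed

This section is not used above. It derives the Theorem from Lemmas 1 and 2 and the following two results. Let $\Lambda_0$ and $X$ be as in §3, and let $\Gamma_0$ be the stabilizer of $\Lambda_0$ in $G$.

* *Ratner's theorem* [R]. Since $H$ is generated by unipotent one-parameter subgroups, $X=L\Lambda_0$ for a closed connected group $H\subset L\subset G$ in which $L\cap\Gamma_0$ is a lattice.
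* *Borel's density theorem* (see [D]). In a finite-dimensional representation of $H$, a vector fixed by a lattice of $H$ is fixed by $H$.

By (1) and (B), $LF\subset\mathcal B(\Lambda_0)$. Suppose $L\ne H$. By Lemma 1(i) and (ii), $LF$ contains a nonconstant polynomial curve $s\mapsto\exp(sE^k)F$. Its leading coefficient is fixed by $\exp(\mathbb RE^k)$, so it is not a multiple of $F$. This contradicts Lemma 2. Hence $L=H$. By Borel's theorem and (A), $\mathbb RQ$ and $\mathbb RF$ are the spaces of quadratic and cubic forms fixed by $H\cap\Gamma_0$. So $Q$ and $F$ are rational in a basis of $\Lambda_0$. ∎

## References

[CS] J. W. S. Cassels and H. P. F. Swinnerton-Dyer, *On the product of three homogeneous linear forms and indefinite ternary quadratic forms*, Philos. Trans. Roy. Soc. London Ser. A 248 (1955), 73–96.

[D] S. G. Dani, *A simple proof of Borel's density theorem*, Math. Z. 174 (1980), 81–94.

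[DM] S. G. Dani and G. A. Margulis, *Values of quadratic forms at integral points: an elementary approach*, Enseign. Math. 36 (1990), 143–174.

[E] M. Einsiedler, *Ratner's theorem on SL(2,ℝ)-invariant measures*, arXiv:math/0603483.

[EM] A. Eskin and G. A. Margulis, *Recurrence properties of random walks on finite volume homogeneous manifolds*, in Random Walks and Geometry, de Gruyter, 2004, 431–444.

[EMM] A. Eskin, G. A. Margulis and S. Mozes, *Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture*, Ann. of Math. 147 (1998), 93–141.

[EMiM] A. Eskin, M. Mirzakhani and A. Mohammadi, *Isolation, equidistribution, and orbit closures for the SL(2,ℝ) action on moduli space*, Ann. of Math. 182 (2015), 673–721.

[M] G. A. Margulis, *Discrete subgroups and ergodic theory*, in Number Theory, Trace Formulas and Discrete Groups (Oslo, 1987), Academic Press, 1989, 377–398.

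[R] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991), 235–280.

[S] N. A. Shah, *Uniformly distributed orbits of certain flows on homogeneous spaces*, Math. Ann. 289 (1991), 315–334.

[Y1] A. Yukie, *Prehomogeneous vector spaces and ergodic theory III*, arXiv:math/9702220.

[Y2] A. Yukie, *Ratner's theorem and invariant theory*, arXiv:math/9710214.
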